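\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\pa}{\partial}
\newcommand{\gm}{\mathfrak{g}}
\newcommand{\hm}{\mathfrak{h}}
\newcommand{\tP}{\widetilde{P}}
\newcommand{\tu}{\widetilde{u}}
\newcommand{\tpsi}{\widetilde{\psi}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
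\newcommand{\ang}[1]{\langle #1\rangle}

\begin{document}
\title[A sharp generalized Price's law]{A sharp generalized Price's law on stationary spacetimes with arbitrary power fall-off}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the late-time tail of waves on a stationary spacetime of odd spatial dimension $n\ge3$ whose metric differs from the Minkowski metric by a symbol of order $-\kappa$, for any $\kappa>0$. Under a weak local energy decay assumption, solutions are locally $O(t^{-(n-1)-\kappa})$, and this rate is optimal. The leading term is given explicitly by averages of the metric and the potential over the sphere of radius $t/2$.
\end{abstract}

\maketitle

\section{Introduction}

This paper identifies how the geometry of a stationary spacetime near spatial infinity determines the behavior of waves at late times. We consider metrics $\gm=\mathfrak m+\hm$ on $\R^{1+n}$, with $n\geq3$ odd, where $\mathfrak m=dt^2-dx^2$ and $\hm$ is a symbol of order $-\kappa$. For $n=3$ and $\kappa\in(1,\infty)\setminus\mathbb N$, Morgan and Wunsch \cite{MW} proved that waves are locally $O(t^{-\kappa-2+\epsilon})$. We show, for every $\kappa>0$ and sufficiently decaying data, that
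\[
u(t,x)=c\,\cT(t)\,\psi(x)+O\big(t^{-(n-1)-\kappa-\min(1,\kappa)+\epsilon}\big).
\]
Here $c$ is an explicit integral of the data, $\psi$ is a stationary solution, and $\cT(t)=O(t^{-(n-1)-\kappa})$ is an explicit function of the perturbation near the sphere $|x|=t/2$. The perturbation need not be small or symmetric, and need not have an asymptotic expansion.

The model for such statements is the $t^{-3}$ law predicted by Price \cite{Pr} for the Schwarzschild metric, where $n=3$ and $\kappa=1$. The upper bound was proved in \cite{Ta,DSS,MTT}. The leading term was obtained by Angelopoulos, Aretakis and Gajic \cite{AAG} on spherically symmetric backgrounds, and by Hintz \cite{Hi1} for metrics with a Schwarzschild leading part and for inverse cubic potentials. Morgan \cite{Mo} treated integers $\kappa\geq2$. Looi \cite{Lo} proved the upper bound $t^{-\kappa-2}$, with no $\epsilon$, for $n=3$ and all $\kappa>1$, and allowed nonstationary metrics. In all odd dimensions, Luk and Oh \cite{LO} determined the tails of a large class of equations, possibly nonstationary and nonlinear, whose coefficients have expansions in terms $r^{-j}\log^kr$ with $j$ an integer. For stationary equations and integer $\kappa$, their method gives the rate $t^{-(n-1)-\kappa}$.

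Less is known for general symbols when $\kappa<1$ or $n\ge5$. For product metrics and any $\kappa>0$, Bouclet and Burq \cite{BB} obtained the rate $t^{-(n-1)}$, which is optimal in even dimensions; see \cite{Hi2} for Lorentzian metrics. In odd dimensions, improved upper bounds for product metrics are due to Bony and H\"afner \cite{BH} when $\kappa$ is large, and to Fahs and Royer \cite{FR} in the long range case. To our knowledge, the sharp upper bound below is new for $0<\kappa<1$, and for all noninteger $\kappa$ when $n\geq5$. The asymptotic formula for general symbols is new already in the setting of \cite{MW} and \cite{Lo}.

The formula confirms a picture of Ching, Leung, Suen and Young \cite{CLSY}, in which the tail is produced by a single scattering at distance $t/2$; see also \cite{Hod}. For radial power-law potentials, the first Born approximation was computed in all odd dimensions by Bizo\'n, Chmaj and Rostworowski \cite{BCR}. It was justified for small radial potentials on $\R^3$ in \cite{SBCR}.

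We work in physical space, and several of our tools are borrowed. The normal form is a Bondi-type gauge (compare \cite{Ta,LO}). The basic estimate uses the $r^p$ multiplier of Dafermos and Rodnianski \cite{DR}, commuted as in \cite{Mos}, and is a time-domain counterpart of Vasy's low frequency estimate \cite{Va}. Time integrals of the solution are used as in \cite{AAG,Ga}, and replace the Neumann series of \cite{Hi1,MW}. We alternate estimates for the flat wave equation with inversion of the stationary operator, as in \cite{Hi2,LO}. The main point of our argument is that the solution agrees with a multiple of the first Born approximation up to an error which is smaller by a fixed power of $t$. This gain absorbs all $\epsilon$ losses.

\subsection{Wave Equation}
Throughout, $n=2m+1\ge3$. We fix a smooth radial function $r\ge1$ with $r=|x|$ for $|x|\ge2$ and $|x|\le r<2$ otherwise. The symbol space $S^\mu$ consists of the smooth functions on $\R^n$ with $|\pa_x^\alpha a|\le C_\alpha r^{\mu-|\alpha|}$ for all $\alpha$. We study
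\[
P=\Box_\gm+V,\qquad \Box_\gm=|\gm|^{-1/2}\pa_\alpha|\gm|^{1/2}\gm^{\alpha\beta}\pa_\beta,
\]
under the following assumptions, for some $\kappa>0$:
\begin{enumerate}
\item[(i)] The Lorentzian metric $\gm=\mathfrak m+\hm$ and the potential $V$ are independent of $t$.
\item[(ii)] The level sets of $t$ are spacelike.
\item[(iii)] $\hm_{\alpha\beta}\in S^{-\kappa}$ and $V\in S^{-\kappa-2}$.
\end{enumerate}
The potential may be complex. We write $\Box=\Box_{\mathfrak m}$.

\subsection{Local Energy Decay}
With $X_j=\R_+\times\{2^j\le r\le2^{j+1}\}$, set
\[
\|u\|_{LE}=\sup_{j\geq0}\|r^{-1/2}u\|_{L^2(X_j)},\qquad
\|f\|_{LE^*}=\sum_{j\geq0}\|r^{1/2}f\|_{L^2(X_j)},
\]
and $\|u\|_{LE^1}=\|\pa u\|_{LE}+\|r^{-1}u\|_{LE}$, where $\pa=\pa_{t,x}$. The norms $LE^{1,k}$ and $LE^{*,k}$ include up to $k$ further derivatives $\pa$.

\begin{definition}
The operator $P$ has \emph{weak local energy decay} if there is $\varpi\ge0$ such that
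\begin{equation}\label{wled}
\|u\|_{LE^{1,k}}\le C_k\|Pu\|_{LE^{*,k+\varpi}},\qquad k\ge0,
\end{equation}
for all smooth $u$ which vanish for $t\le0$ and have compact support on bounded time intervals.
\end{definition}

This is the hypothesis of \cite{MW}, restricted to zero Cauchy data. The loss $\varpi$ allows for unstable trapping. The estimate holds with $\varpi=0$ for $\Box$, and whenever $\hm$ and $V$ are sufficiently small in their symbol classes. The case $k=0$ is in \cite{MT} (see also \cite{MST}), and the other cases follow by commuting with $\pa$. Our main theorem does not need uniform energy bounds.

\subsection{The Tail Function}
Let a bar denote the mean over the sphere $|x|=r$, and put $\hm_{rr}=\sum\hm_{ij}x_ix_j/|x|^2$. Define
\[
h_*(r)=\overline{\hm_{00}+\hm_{rr}}-\frac1{n-1}\,\pa_r\Big(r\,\overline{\textstyle\sum_{i=1}^n\hm_{ii}-\hm_{rr}}\Big)
\]
and the polynomials
\[
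\mathsf p(s)=\prod_{j=1}^{m-1}(s-2j)(s+2j-1),\qquad
\mathsf q(s)=s\prod_{j=1}^{m-1}(s-2j)(s+2j+1).
\]
The \emph{tail function} of $P$ is
\begin{equation}\label{tail}
\cT(t)=-\frac{|\mathbb S^{n-1}|}{2(2\pi t)^{n-1}}
\Big[\mathsf p(r\pa_r)\big(r^2\overline V\big)+\frac m2\,\mathsf q(r\pa_r)h_*\Big]_{r=t/2},\qquad t\ge4.
\end{equation}
It is a symbol of order $-(n-1)-\kappa$. For $n=3$ it reduces to
\begin{equation}\label{tail3}
\cT(t)=-\frac1{8\pi}\Big[\overline V+\frac{h_*'}{2r}\Big]_{r=t/2}.
\end{equation}
A Schwarzschild end of mass $M$ gives $\cT=-2M/(\pi t^3)$, and the potential $V_0r^{-3}$ gives $\cT=-V_0/(\pi t^3)$. These are the constants found in \cite{Hi1}. The zeros of $\mathsf p(-\kappa)$ at $\kappa=1,3,\dots,n-4$ are the exceptional exponents of \cite{CLSY,BCR}.

\subsection{Statement of Main Theorem}
Under the above hypotheses there is a unique $\psi(x)$ with $P\psi=0$ and $\psi-1\in\bigcup_{\epsilon>0}S^{-\epsilon}$; see Section~\ref{sec:zero}. If $V=0$, then $\psi=1$.

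\begin{theorem}\label{main}
Let $n=2m+1\ge3$ and $\kappa>0$, and assume \textup{(i)--(iii)} and \eqref{wled}. Let $u$ solve
\[
Pu=0,\qquad u(0)=u_0\in S^{-\gamma},\qquad \pa_tu(0)=u_1\in S^{-\gamma-1},
\]
where $\gamma\ge n-1+\kappa$, and set
\begin{equation}\label{charge}
c=\int_{\R^n}\big(\gm^{00}\psi u_1+\gm^{0j}(\psi\,\pa_ju_0-u_0\,\pa_j\psi)\big)|\gm|^{1/2}\,dx.
\end{equation}
\begin{enumerate}
\item[(a)] For every $\epsilon>0$, uniformly for $x$ in compact sets and $t\geq4$,
\[
u(t,x)=c\,\cT(t)\,\psi(x)+O\big(t^{-(n-1)-\kappa-\min(1,\kappa)+\epsilon}+t^{-\gamma}\big).
\]
In particular, $u=O(t^{-(n-1)-\kappa})$ locally.
\item[(b)] There is a smooth function $\phi(x)=r+o(r)$, independent of $u$, such that
\[
|u(t,x)|\le C\,(t+r)^{-m}\ang{t-\phi(x)}^{-m-\kappa},\qquad t\ge0,\ x\in\R^n.
\]
If $\kappa>1$, one may take $\phi=r$.
\end{enumerate}
Each estimate involves only finitely many symbol seminorms of the data, and holds for all data for which these are finite.
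\end{theorem}

\begin{corollary}\label{sharp}
For every odd $n\ge3$ and every $\kappa>0$, there is a metric satisfying the hypotheses, with $V=0$, such that
\[
\limsup_{t\to\infty}t^{n-1+\kappa}|u(t,x)|>0\quad\text{for all }x
\]
whenever the data lie in $C_c^\infty$ and $c\ne0$. Unless $\kappa$ is an odd integer in $[3,n-2]$, the metric can be chosen so that the limit exists. Moreover, the condition $\gamma\ge n-1+\kappa$ cannot be weakened.
\end{corollary}

By \eqref{tail3}, when $n=3$ every sufficiently small symbol of order $-2-\kappa$ is the tail function of a radial potential. Thus $t^{2+\kappa}u$ need not converge.

We do not count the derivatives used in Theorem~\ref{main}. Nevertheless, the asymptotics hold at the regularity assumed in \cite{MW}. Let $H_b^{s,l}$ be the space of $w$ with $r^{l+|\alpha|}\pa_x^\alpha w\in L^2$ for $|\alpha|\le s$, defined for real $s$ by interpolation. The main theorem of \cite{MW} assumes (i)--(iii) with $n=3$ and $\kappa\in(1,\infty)\setminus\mathbb N$, uniform energy bounds, and the version of \eqref{wled} with Cauchy data. It states that $u=O(t^{-\kappa-2+\epsilon})$ locally, for all $\epsilon>0$, if
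\begin{equation}\label{MWdata}
(u_0,u_1)\in Y^s:=H_b^{s+1,\kappa+7/2}\times H_b^{s,\kappa+7/2},\qquad s>(\varpi+1)(2\kappa+9)+2.
\end{equation}

\begin{corollary}\label{MWcor}
Under these hypotheses, $u=c\,\cT\psi+O(t^{-\kappa-2-\eta})$ locally, for some $\eta>0$.
\end{corollary}

\subsection{Paper Overview}
Section~\ref{sec:spaces} fixes notation. In Section~\ref{sec:normal} we transform $P$ so that, near infinity, the perturbation contains no derivatives in retarded time. Section~\ref{sec:conormal} derives conormal estimates from \eqref{wled}, and Section~\ref{sec:zero} treats the stationary operator. In Section~\ref{sec:huygens} we combine the conormal estimates for $\Box$ with the strong Huygens principle. The theorem and its corollaries are proved in Section~\ref{sec:proof}. The Born approximation is evaluated in Appendix~\ref{app}.

\section{Background on Function Spaces}\label{sec:spaces}

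Fix a smooth nondecreasing function $\chi$ with $\chi(s)=0$ for $s\le1$ and $\chi(s)=1$ for $s\ge2$. We use the coordinates $(\tau,x)$, where $\tau=t-r$. Thus $\pa_\tau=\pa_t$, and the spatial derivatives at fixed $\tau$ are $\nabla_j=\pa_j+(\pa_jr)\pa_t$. Write $\Delta=\sum\nabla_j^2$, let $\nabla_r$ be the radial derivative at fixed $\tau$, and let $\Omega_{ij}$ be the rotation fields. For $r\ge2$,
\begin{equation}\label{box}
\Box=2D\pa_\tau-\Delta,\qquad D=\nabla_r+\frac mr=r^{-m}\nabla_r\,r^m.
\end{equation}

Let $Z$ range over $\pa_\tau$, $\tau\pa_\tau$ and $r\nabla_j$. For a positive weight $\rho$, the notation $v=\cO(\rho)$ means that $|Z^\alpha v|\le C_\alpha\rho$ for all $\alpha$. Set
\[
\|v\|_{k,\lambda;\cD}^2=\sum_{|\alpha|\le k}\int_{\cD}r^{2\lambda-n}|Z^\alpha v|^2\,d\tau\,dx,
\]
omitting $\cD$ when it is all of $\R^{1+n}$. Sobolev embedding on a rescaled box gives
\begin{equation}\label{sob}
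|Z^\alpha v(\tau,x)|\lesssim\ang\tau^{-1/2}r^{-\lambda}\|v\|_{|\alpha|+n+1,\lambda;\{|\tau'-\tau|\le\ang\tau/4\}}.
\end{equation}

A smooth function is \emph{forward} if it is supported in $\{t\ge\eta r-C\}$ for some $\eta,C>0$. The retarded inverse $\Box^{-1}$ preserves this class, and $\Box^{-1}\Box v=v$ on it. The time integral $Iv=\int_{-\infty}^\tau v\,d\tau'$ also preserves it. The operator $I$ commutes with stationary differential operators, and $\tau\pa_\tau I=I(\tau\pa_\tau+1)$.

Let $\cQ^\nu$ be the space of operators $\sum_{|\alpha|\le2}q_\alpha(x)\pa^\alpha$ with $q_\alpha\in S^{|\alpha|-2-\nu}$, where $q_\alpha$ is real for $\alpha\neq0$. The definition is unchanged if $\pa$ is replaced by $(\pa_\tau,\nabla)$. Let $\cN^\nu\subset\cQ^\nu$ consist of the operators in which, when written in the latter frame, all terms containing $\pa_\tau$ have Schwartz coefficients. An element of $\cN^\nu$ is $r^{-2-\nu}$ times a second order polynomial in $\pa_\tau$ and $r\nabla$ with coefficients in $S^0$. It therefore gains a factor $r^{-2-\nu}$, both in the $\cO$ notation and in the norms above.

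Let $Q_1\in\cQ^\kappa$ be the part of $P-\Box$ which is linear in $(\hm,V)$. Then $P-\Box-Q_1\in\cQ^{2\kappa}$.

Finally, if $F\in S^\mu$ and $\mu\ne-1$, then
\begin{equation}\label{prim}
w(r\omega)=\chi(r/2)\int_{r_0}^rF(s\omega)\,ds
\end{equation}
lies in $S^{\mu+1}$ and solves $\nabla_rw=F$ for $r\ge4$. Here $r_0=2$ if $\mu>-1$, and $r_0=\infty$ if $\mu<-1$.

\section{A Normal Form at Infinity}\label{sec:normal}

From now on $\kappa'=\kappa$ if $\kappa\ne1$. If $\kappa=1$, then $\kappa'\in(0,1)$ will be chosen close to $1$.

Let $\cG^\nu$ be the space of real triples $\zeta=(\xi,a,b)$ with $\xi=(\xi^0,\dots,\xi^n)\in S^{1-\nu}$ and $a,b\in S^{-\nu}$. For $\zeta\in\cG^{\kappa'}$, put
\[
\Phi(t,x)=(t,x)+\xi(x),\qquad Uv=(1+a)\,v\circ\Phi,\qquad P^\zeta=(1+b)U^{-1}PU.
\]
After multiplying $\zeta$ by $\chi(r/R)$ with $R$ large, we may assume that $|\xi|/r$, $|\pa\xi|$, $|a|$ and $|b|$ are at most $1/100$. Then $\Phi$ is a diffeomorphism with an inverse of the same form, and $U^{-1}PU-\Box\in\cQ^{\kappa'}$ by the chain rule. The cutoff does not affect membership in the classes $\cQ^\nu$ and $\cN^\nu$. The linearized effect of $\zeta$ on $\Box$ is
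\[
\cL\zeta=[\Box,\Xi]+b\Box,\qquad \Xi=\xi^\alpha\pa_\alpha+a.
\]

\begin{lemma}\label{hom}
If $\nu>0$, $\nu\ne1$ and $Q\in\cQ^\nu$, then $Q+\cL\zeta\in\cN^\nu$ for some $\zeta\in\cG^\nu$.
\end{lemma}

\begin{proof}
We work in $r\ge4$, and write $\equiv$ for equality up to terms not containing $\pa_\tau$. By \eqref{box}, the coefficient of $\pa_\tau^2$ in $[\Box,\xi^0\pa_\tau]$ is $2\nabla_r\xi^0$. By \eqref{prim}, we can therefore choose $\xi^0\in S^{1-\nu}$ so that
\[
Q+[\Box,\xi^0\pa_\tau]\equiv\Big(y_0D+\sum y_{ij}\Omega_{ij}+y\Big)\pa_\tau,
\]
with $y_0\in S^{-\nu}$ and $y_{ij},y\in S^{-\nu-1}$. Next,
\[
\Big[\Box,\sum\xi_{ij}\Omega_{ij}+a\Big]+b\Box\equiv2\Big(bD+\sum(\nabla_r\xi_{ij})\Omega_{ij}+\nabla_ra\Big)\pa_\tau.
\]
Take $b=-y_0/2$, and solve $2\nabla_r\xi_{ij}=-y_{ij}$ and $2\nabla_ra=-y$ in $S^{-\nu}$ by \eqref{prim}.
\end{proof}

\begin{proposition}\label{normal}
There is $\zeta\in\cG^{\kappa'}$, vanishing on any prescribed ball, such that
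\[
\tP:=P^\zeta=\Box+N,\qquad N\in\cN^{\kappa'},\qquad N-Q_1-\cL\zeta\in\cQ^{2\kappa'}.
\]
\end{proposition}

\begin{proof}
We first show that, for $\zeta\in\cG^{\kappa'}$ and $\dot\zeta\in\cG^\nu$ with $\nu\ge\kappa'$,
\begin{equation}\label{taylor}
P^{\zeta+\dot\zeta}-P^\zeta-\cL\dot\zeta\in\cQ^{\nu+\kappa'}.
\end{equation}
Let the subscript $s$ refer to $\zeta+s\dot\zeta$. Then $\pa_sU_s=U_s\Xi_s$, where
\[
\Xi_s=(\dot\xi^\alpha\circ\Phi_s^{-1})\pa_\alpha+\frac{\dot a}{1+a_s}\circ\Phi_s^{-1},
\]
and so
\[
\pa_sP^{\zeta+s\dot\zeta}=\dot b\,U_s^{-1}PU_s+(1+b_s)[U_s^{-1}PU_s,\Xi_s].
\]
If $F\in S^\mu$, then $F\circ\Phi_s^{-1}-F\in S^{\mu-\kappa'}$. Also $U_s^{-1}PU_s-\Box\in\cQ^{\kappa'}$. Hence the right side differs from $\cL\dot\zeta$ by a bounded family in $\cQ^{\nu+\kappa'}$. Integration over $0\le s\le1$ proves \eqref{taylor}.

Choose $\nu_0=\kappa'$ and $\nu_{j+1}\in[\nu_j+\kappa'/2,\nu_j+\kappa']\setminus\{1\}$. Lemma~\ref{hom} and \eqref{taylor} inductively give $\zeta_j\in\cG^{\nu_j}$ with
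\[
P^{\zeta_0+\dots+\zeta_j}\in\Box+\cN^{\kappa'}+\cQ^{\nu_{j+1}}.
\]
Let $\zeta$ be an asymptotic sum of the $\zeta_j$, cut off to vanish on a large ball. By \eqref{taylor}, $P^\zeta-\Box\in\cN^{\kappa'}+\cQ^\nu$ for every $\nu$, so it lies in $\cN^{\kappa'}$. The last assertion follows from \eqref{taylor} applied to the pair $(0,\zeta)$.
\end{proof}

We fix this $\zeta$, with the associated $\Phi$, $U$ and $\Xi$, and write
\begin{equation}\label{split}
\tP=P_0+P_1\pa_\tau+P_2\pa_\tau^2,\qquad P_0=-\Delta+L.
\end{equation}
Here $L$ is the part of $N$ not containing $\pa_\tau$. The first order operator $P_1$ maps $S^\mu$ to $S^{\mu-1}$, and $P_2$ is a Schwartz function.

\section{Conormal Estimates from Energy Assumptions}\label{sec:conormal}

\begin{proposition}\label{apriori}
Let $\cP$ be $\tP$ or $\Box$, and let $m-1<\lambda<m$. For every $k$ there are $k'$ and $C$ such that all forward $v$ satisfy
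\[
\|v\|_{k,\lambda}\le C\|\cP v\|_{k',\lambda+2}.
\]
\end{proposition}

\begin{proof}
We treat $\tP$, since $\Box$ is the special case $\hm=0$, $V=0$, $\zeta=0$.

\emph{Step 1: a multiplier estimate near infinity.}
Set $p=2\lambda-2m+2\in(0,2)$ and $\Theta=r\nabla_r$. For $r\geq2$, let
\[
M=r^{m+2}\Box r^{-m}=2r\pa_\tau\Theta-\Theta^2+\Theta+m(m-1)-\Delta_\omega,\qquad L'=r^{m+2}Lr^{-m},
\]
where $\Delta_\omega\le0$ is the Laplacian on the sphere. The operator $L'$ is a second order polynomial in $\Theta$ and $\Omega$, with coefficients in $S^{-\kappa'}$ and real principal part.

Let $\beta=1-\chi(t/T)$, and let $w$ be forward and supported in $r\ge R$. All integrals below are taken with respect to $d\tau\,dr\,d\omega$, and have compactly supported integrands. Put $|w|_\beta^2=\int\beta r^{p-3}|w|^2$. Since $\pa_\tau\beta=\nabla_r\beta=\beta'\le0$, integration by parts gives, for $j\ge0$,
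\begin{multline*}
2\operatorname{Re}\int\beta r^{p-3}(M+j\Theta)w\,\Theta\bar w
=\int r^{p-3}\Big[\big(r|\beta'|+(p+2j)\beta\big)|\Theta w|^2\\
+\big(r|\beta'|+(2-p)\beta\big)\big(m(m-1)|w|^2+|\nabla_\omega w|^2\big)\Big].
\end{multline*}
Integrating the principal part of $L'$ by parts, we also find
\[
\Big|\operatorname{Re}\int\beta r^{p-3}L'w\,\Theta\bar w\Big|\lesssim R^{-\kappa'}\int r^{p-3}\Big[(r|\beta'|+\beta)\big(|\Theta w|^2+|\nabla_\omega w|^2\big)+\beta|w|^2\Big].
\]
The inequality $(2-p)\beta r^{p-3}\le-\nabla_r(\beta r^{p-2})$ yields the Hardy estimate $(2-p)|w|_\beta\le2|\Theta w|_\beta$. Hence, for $R$ large and uniformly in $T$,
\begin{equation}\label{rp}
|w|_\beta+|\Theta w|_\beta+|\nabla_\omega w|_\beta\lesssim|(M+L'+j\Theta)w|_\beta.
\end{equation}

\emph{Step 2: commutation with $\Theta$ and $\Omega$.}
Since $(\Theta-1)r=r\Theta$,
\[
(\Theta-1)^jM=(M+j\Theta)\Theta^j+\pi_j(\Theta)+\tilde\pi_j(\Theta)\Delta_\omega,
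\]
where $\pi_j$ and $\tilde\pi_j$ are polynomials of degrees at most $j$ and $j-1$. The rotations commute with $M$. The operator $(\Theta-1)^j\Omega^\alpha L'-L'\Theta^j\Omega^\alpha$ has order at most $j+|\alpha|+1$ in $\Theta$ and $\Omega$, with coefficients in $S^{-\kappa'}$.

Set $A_{j,l}=\sum_{|\alpha|\le l}|\Theta^j\Omega^\alpha w|_\beta$ and $A_k=\sum_{j+l\le k}A_{j,l}$. Let $F_k$ be the sum $A_k$ with $w$ replaced by $(M+L')w$. Applying \eqref{rp} to $\Theta^j\Omega^\alpha w$ with $|\alpha|\le k-j$ gives
\[
A_{j+1,k-j}+A_{j,k-j+1}\lesssim F_k+A_k+A_{j-1,k-j+2}+R^{-\kappa'}A_{k+1},\qquad0\le j\le k.
\]
The third term on the right is absent if $j=0$. Otherwise it appears on the left side of the inequality for $j-1$. By induction on $j$, we get $A_{k+1}\lesssim F_k+A_k+R^{-\kappa'}A_{k+1}$. Starting from \eqref{rp}, we conclude that $A_{k+1}\lesssim F_k$ for $R$ large depending on $k$. Letting $T\to\infty$ gives the same estimate with $\beta=1$.

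\emph{Step 3: the bounded region.}
The maps $U^{\pm1}$ preserve forward functions and the usual Sobolev norms with weights $r^s$. Thus \eqref{wled} and time translation imply, for $\epsilon>0$,
\begin{equation}\label{led2}
\sum_{|\alpha|\le l}\|r^{-2}\pa^\alpha v\|_{L^2}\lesssim\sum_{|\alpha|\le l+\varpi}\|r^{1/2+\epsilon}\pa^\alpha\tP v\|_{L^2}.
\end{equation}
Apply Step 2 to $w=r^m\chi(r/R)\pa_\tau^iv$, noting that $p-3=2\lambda-n$. The operator $(\Box+L)\chi(r/R)-\chi(r/R)\tP$ has Schwartz coefficients. Its contribution is controlled by \eqref{led2}, as is $(1-\chi(r/R))v$. Since $\lambda+2-n/2>1/2$, we obtain
\begin{equation}\label{partial}
\|v\|'_{k,\lambda}\lesssim\|\tP v\|'_{k',\lambda+2},
\end{equation}
where the primed norms use only the fields $\pa_\tau$ and $r\nabla_j$.

\emph{Step 4: commutation with $\tau\pa_\tau$.}
Let $v_j=(\tau\pa_\tau)^jv$. By \eqref{split},
\[
\tP v_{j+1}=(\tau\pa_\tau+1)\tP v_j-(P_0-P_2\pa_\tau^2)v_j.
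\]
The operator $P_0-P_2\pa_\tau^2$ lies in $\cN^0$, and this class is preserved by commutation with $\tau\pa_\tau$. Consequently
\[
\|\tP v_j\|'_{k',\lambda+2}\lesssim\|\tP v\|_{k'+j,\lambda+2}+\sum_{i<j}\|v_i\|'_{k'+2,\lambda}.
\]
The proposition follows from \eqref{partial} by induction on $j$.
\end{proof}

\section{Zero Frequency Estimates}\label{sec:zero}

We use two standard properties of the Newton potential. It maps $S^{-\nu-2}$ to $S^{-\nu}$ for $0<\nu<n-2$. It maps $S^{-n-\eta}$ to $\mathbb C\,r^{2-n}+S^{2-n-\eta}$ for $0<\eta<1$. Its kernel is $e_0|x|^{2-n}$, where $e_0^{-1}=(n-2)|\mathbb S^{n-1}|$.

\begin{lemma}\label{zero}
For $0<\nu<n-2$, the map $P_0:S^{-\nu}\to S^{-\nu-2}$ is an isomorphism.
\end{lemma}

\begin{proof}
Fix $\lambda\in(m-1,m)$, so that $0<\lambda<n-2$. Let $\mathcal H^\lambda$ be the Fr\'echet space of $w(x)$ with $r^{\lambda-n/2}(r\nabla)^\alpha w\in L^2$ for all $\alpha$. It contains $C_c^\infty$ as a dense subspace, and $S^{-\lambda-\epsilon}\subset\mathcal H^\lambda\subset S^{-\lambda}$. We first show that $P_0:\mathcal H^\lambda\to\mathcal H^{\lambda+2}$ is bijective.

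Take a real $\theta\in C_c^\infty(\R)$ with $\int\theta^2=1$. Apply Proposition~\ref{apriori} to $T^{-1/2}\theta(\tau/T)w$, where $w\in C_c^\infty$, and let $T\to\infty$. This bounds each seminorm of $w$ by a seminorm of $P_0w$. By density, $P_0$ is injective with closed range.

Given $F\in C_c^\infty$, let $v_T$ be the retarded solution of $\tP v_T=\theta(\tau/T)F$. It is forward, by finite propagation speed. By Proposition~\ref{apriori} and Cauchy--Schwarz, $w_T=T^{-1}\int\theta(\tau/T)v_T\,d\tau$ is bounded in $\mathcal H^\lambda$. Integration by parts in $\tau$ gives $P_0w_T=F+O(T^{-1})$ locally. A weak limit of $w_T$ solves $P_0w=F$. The range is therefore dense, and $P_0$ is onto.

Now let $F\in S^{-\nu-2}$. Then
\[
F-P_0(-\Delta)^{-1}F=-L(-\Delta)^{-1}F\in S^{-\nu-2-\kappa'}.
\]
After finitely many such corrections the error lies in $\mathcal H^{\lambda+2}$. Hence $P_0w=F$ has a solution in $S^{-\min(\nu,\lambda)}$. Any symbol solution of negative order satisfies $w=(-\Delta)^{-1}(F-Lw)$, and iterating this identity shows that $w\in S^{-\nu}$. If $F=0$, the same iteration gives $w\in\mathcal H^\lambda$, so $w=0$. The inverse is continuous by the open mapping theorem.
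\end{proof}

Set $\tpsi=1-P_0^{-1}(P_01)$ and $\psi=U\tpsi$. Then $P\psi=0$, and Lemma~\ref{zero} gives the uniqueness claimed in the introduction. Define $\psi^*(x)$ by
\begin{equation}\label{psistar}
\int(1+b)(U^{-1}F)\,\psi^*\,dx=\int F\psi\,|\gm|^{1/2}\,dx,\qquad F\in C_c^\infty(\R^n).
\end{equation}
All three functions lie in $1+S^{-\eta}$ for $\eta<\min(1,\kappa')$. The operator $P$ is symmetric for the bilinear pairing with density $|\gm|^{1/2}$. Hence $\int(P_0w)\psi^*\,dx=0$ for $w\in C_c^\infty$.

\begin{lemma}\label{monopole}
If $0<\eta<\min(1,\kappa')$ and $F\in S^{-n-\eta}$, then
\[
P_0^{-1}F-e_0r^{2-n}\int F\psi^*\,dx\in S^{2-n-\eta}.
\]
\end{lemma}

\begin{proof}
The function $w=P_0^{-1}F$ lies in $S^{2-n+\epsilon}$ for all $\epsilon>0$. So $F-Lw\in S^{-n-\eta}$, and $w\in c_0r^{2-n}+S^{2-n-\eta}$ for some $c_0$. Pair $P_0\big((1-\chi(r/R))w\big)$ with $\psi^*$ and let $R\to\infty$. This gives
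\[
0=\int F\psi^*\,dx+c_0\lim_{R\to\infty}\int\Delta\big(\chi(r/R)r^{2-n}\big)\,dx=\int F\psi^*\,dx-c_0/e_0.\qedhere
\]
\end{proof}

The next lemma transfers decay from the region $r\sim\tau$ to the whole cone $\cC=\{\tau\ge r\}=\{r\le t/2\}$.

\begin{lemma}\label{interior}
Let $0<\lambda<n-2$. If $v=\cO(\tau^{-a}(\tau/r)^\lambda)$ and $\tP v=\cO(\tau^{-a}r^{-2})$ in $\cC$, then $v=\cO(\tau^{-a+\epsilon})$ in $\cC$ for every $\epsilon>0$.
\end{lemma}

\begin{proof}
Take $\epsilon<\lambda$ and let $v'=\chi(\tau/r)v$. The commutator $[\tP,\chi(\tau/r)]v$ is supported in $r\sim\tau$ and is $\cO(\tau^{-a-2})$. By \eqref{split},
\[
P_0v'=\tP v'-P_1\pa_\tau v'-P_2\pa_\tau^2v'=\cO\big(\tau^{-a}r^{-2}(\tau/r)^{\lambda_1}\big),\qquad\lambda_1=\max(\lambda-1,\epsilon).
\]
Apply Lemma~\ref{zero} with $\nu=\lambda_1$ to the compactly supported functions $(\tau\pa_\tau)^jv'(\tau,\cdot)$. We obtain the hypothesis on $v$ with $\lambda_1$ in place of $\lambda$. Finitely many repetitions finish the proof.
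\end{proof}

\section{Consequences of the Huygens Principle}\label{sec:huygens}

Fix $\lambda\in(m-1,m)$. We say that $v$ \emph{has rate} $a$ if
\[
v=\cO\big(\tau^{-a}(\tau/r)^\lambda\big)\quad\text{for all $x$ and all large $\tau$}.
\]
If $v$ has rate $a$, then $\pa_\tau v$ has rate $a+1$.

Since $n$ is odd, the retarded fundamental solution of $\Box$ is supported on the light cone. For $x\ne0$ it has the form
\begin{equation}\label{E}
E=\sum_{k=0}^{m-1}e_k|x|^{k+2-n}\delta^{(k)}(t-|x|),
\end{equation}
with $e_0$ as above. Points $(t',x')$ on the backward light cone of $(t,x)$ satisfy
\begin{equation}\label{cone}
\tau'\le\tau+2,\qquad t'+r'\ge\tau.
\end{equation}

\begin{lemma}\label{huygens}
Let $\cD_T=\{\tau\le4T,\ t+r\ge T/4\}$. For every $\alpha$ there is $k$ such that, for $T\geq4$ and all forward $H$ supported in $t\ge0$,
\[
|Z^\alpha\Box^{-1}H|\lesssim T^{-1/2}r^{-\lambda}\|H\|_{k,\lambda+2;\cD_T}\quad\text{on }\{\tau=T\}.
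\]
\end{lemma}

\begin{proof}
By \eqref{cone}, multiplying $H$ by $\chi(4(t+r)/T)\big(1-\chi(\tau/2T)\big)$ does not change $\Box^{-1}H$ near $\tau=T$. This cutoff is supported in $\cD_T$, and is $\cO(1)$ in $t\ge0$ uniformly in $T$. Now apply Proposition~\ref{apriori} and \eqref{sob}.
\end{proof}

Fix $\varphi\in C_c^\infty((-1,0))$ with $\int\varphi=1$, and define the outgoing spherical wave
\[
G=\chi(r/2)\,(\varphi*_tE).
\]
Let $\cF^\mu$ be the space of functions which are $\cO(r^\mu)$ and supported in $-1\le\tau\le0$. Then
\begin{equation}\label{G}
G=\sum_{k=0}^{m-1}\pa_\tau^kG_k,\qquad G_k\in\cF^{k+2-n},\qquad \Box G\in C_c^\infty.
\end{equation}

\begin{lemma}\label{born}
If $\nu>0$ and $Q\in\cQ^\nu$, then $\Box^{-1}(QG)$ has rate $2m+\nu$.
\end{lemma}

\begin{proof}
With $a=2m+\nu$, \eqref{G} shows that $QG$ is a finite sum
\[
\sum_{j\geq0}\pa_\tau^jF_j,\qquad F_j\in\cF^{j-1-a}.
\]
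We show that $\Box^{-1}$ of any such sum has rate $a$, uniformly for $F_j$ in bounded sets. By \eqref{cone}, to estimate it near $\tau=T$ we may replace $F_j$ by $\chi(8r/T)F_j$. If $2m<a'\le a$, the functions $T^{a-a'}\chi(8r/T)F_j$ are bounded in $\cF^{j-1-a'}$. It therefore suffices to treat noninteger $a>2m$.

In that case, for $j\ge1$, \eqref{prim} gives $w\in\cF^{j-a}$ with $2Dw=F_j$ for $r\ge4$. By \eqref{box}, $\pa_\tau F_j-\Box w=\Delta w$ there. Thus
\[
\pa_\tau^jF_j-\Box(\pa_\tau^{j-1}w)\in\pa_\tau^{j-1}\cF^{j-2-a}.
\]
Since $w$ vanishes for $\tau>0$, descending in $j$ reduces the sum to a single $F\in\cF^{-1-a}$.

Near $\tau=T$ we have $\Box^{-1}F=\pa_\tau\Box^{-1}H$, where $H=\chi(8r/T)IF$. The function $H$ is $\cO(r^{-1-a})$ and supported in $\{\tau\ge-1,\ r\ge T/8\}$. Because $a>\lambda+1$, we get $\|H\|_{k,\lambda+2;\cD_T}\lesssim T^{3/2+\lambda-a}$. Lemma~\ref{huygens} completes the proof.
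\end{proof}

In particular, the first Born approximation
\[
\cB=-\Box^{-1}(Q_1G)
\]
has rate $2m+\kappa$. We show in Appendix~\ref{app} that
\begin{equation}\label{Bzero}
\cB(t,0)=(\varphi*\cT)(t)\quad\text{for large }t.
\end{equation}

\begin{lemma}\label{free}
If $w$ has rate $a$ and $\Box w=0$ for $\tau>0$, then $|\pa^\alpha w|\lesssim t^{-a-|\alpha|}$ in $\cC$ for every $\alpha$.
\end{lemma}

\begin{proof}
We may take $t$ large. For $t/8\le r\le t/2$, the estimate is the hypothesis. If $r\le t/8$, Kirchhoff's formula gives
\[
|\pa^\alpha w(t,x)|\lesssim\sum_{|\alpha'|\le m}t^{|\alpha'|}\sup_{|y-x|=t/4}|\pa^{\alpha+\alpha'}w(3t/4,y)|.
\]
Here $t/8\le|y|\le3t/8$, so the first case applies.
\end{proof}

\section{Proof of Main Theorem}\label{sec:proof}

Write $A=2m+\kappa$, and fix $a_*$ with $A<a_*<A+\min(1,\kappa)$. Choose $\delta$ and $\eta$, and also $\kappa'$ if $\kappa=1$, so that
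\[
0<\delta<\eta<\min(1,\kappa'),\qquad\delta\ne\tfrac12,\qquad a_*<2m+\kappa'+\delta.
\]
Rates are measured with $\lambda=m-1+\delta$. We take $\zeta$ to vanish near the compact set on which (a) is to be proved.

\subsection{Reduction to a forcing problem}
The rescaled function $R^\gamma u(Rt,Rx)$ solves a wave equation whose coefficients tend to those of $\Box$ in $C^\infty(\{1/8\le|x|\le8\})$ as $R\to\infty$. Its Cauchy data there are bounded in $C^\infty$. Energy estimates on domains of dependence give
\begin{equation}\label{ext}
|\pa^\alpha u|\lesssim r^{-\gamma-|\alpha|}\quad\text{for }0\le t\le r/2.
\end{equation}
Set $\tu=U^{-1}(\chi(4t/r)u)$ and $f=\tP\tu$. Then $\tu$ is supported in $t\ge r/5$, and
\[
f=\cO(r^{-\gamma-2}),\qquad\operatorname{supp}f\subset\{-r\le\tau\le0\}.
\]
Since $\gamma>\lambda+1/2$, it follows that
\begin{equation}\label{fnorm}
\|f\|_{k,\lambda+2;\{r\ge R\}}\lesssim R^{1/2+\lambda-\gamma},\qquad R\ge1.
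\end{equation}
By Lemma~\ref{huygens}, $\Box^{-1}f$ has rate $\gamma$. By Proposition~\ref{apriori} and \eqref{sob},
\begin{equation}\label{start}
\|\tu\|_{k,\lambda}<\infty\ \text{ for all }k,\qquad\tu=\cO(\ang\tau^{-1/2}r^{-\lambda}).
\end{equation}
Finally, \eqref{psistar} and Green's formula on $\{t\geq0\}$ give
\begin{equation}\label{fc}
\iint f\psi^*\,d\tau\,dx=-\iint_{t\ge0}\psi\,P\big((1-\chi(4t/r))u\big)\,|\gm|^{1/2}\,dt\,dx=c.
\end{equation}
Here the boundary term on $r=R$ is $O(R^{n-1-\gamma})$ by \eqref{ext}, so it tends to zero.

\subsection{Comparison with a spherical wave}
We show that $v=\tu-cG$ is smaller than $G$ at large scales. Let $J=m$ if $\delta<1/2$, and $J=m+1$ if $\delta>1/2$. Put $\lambda_0=2m-J-\frac12+\delta$. In both cases
\begin{equation}\label{lambda0}
m-1<\lambda_0<m,\qquad\lambda<\lambda_0+\kappa'.
\end{equation}

\begin{proposition}\label{outer}
There is a forward function $W$, supported in $-r\le\tau\le2r$, such that $\|W\|_{k,\lambda_0}<\infty$ for all $k$ and $v-\pa_\tau^JW$ is supported in $\cC$.
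\end{proposition}

\begin{proof}
By \eqref{G},
\[
F:=\tP v=f-c\,\Box G-c\sum_{k=0}^{m-1}\pa_\tau^kNG_k,\qquad NG_k\in\cF^{k-n-\kappa'}.
\]
This function is supported in $-r\le\tau\le0$. In $\tau\le2r$ we have $I^Jf=\cO(r^{J-\gamma-2})$, and $I^l$ maps $\cF^\mu$ to $\cO(r^{\mu+l-1})$ for $l\ge1$. Hence
\begin{equation}\label{IJF}
I^JF=\cO(r^{J-n-1-\eta})\quad\text{for }\tau\le2r.
\end{equation}
For $\tau\ge0$, the function $I^JF$ is a polynomial in $\tau$:
\[
I^JF=\sum_{j=0}^{J-1}\frac{\tau^{J-1-j}}{(J-1-j)!}M_j,\qquad M_j=\int\frac{(-\tau)^j}{j!}F\,d\tau\in S^{j-n-\eta}.
\]
For the order of $M_j$, note that $\pa_\tau^kNG_k$ contributes only when $j\ge k$.

With $w_{-1}=w_{-2}=0$, we successively solve
\[
P_0w_j=M_j-P_1w_{j-1}-P_2w_{j-2},\qquad w_j\in S^{2-n+j-\eta},\qquad0\le j<J.
\]
For $j=0$, we have $M_0=\int f\,d\tau-cP_0\big(\chi(r/2)e_0r^{2-n}\big)$. By Lemma~\ref{monopole} and \eqref{fc}, the terms of order $2-n$ in $P_0^{-1}M_0$ cancel, as required. For $1\le j\le J-1$ we have $j\le m\le n-2$, so $0<n-2-j+\eta<n-2$ and Lemma~\ref{zero} applies. The polynomial
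\[
\Pi=\sum_{j=0}^{J-1}\frac{\tau^{J-1-j}}{(J-1-j)!}w_j
\]
solves $\tP\Pi=I^JF$ in $\tau\ge0$, and it is $\cO(r^{J+1-n-\eta})$ where $\tau\sim r$.

Write $\chi_1=\chi(\tau/r)$ and $W_1=I^Jv-\chi_1\Pi$. Then
\[
\tP W_1=(1-\chi_1)I^JF-[\tP,\chi_1]\Pi
\]
is supported in $-r\le\tau\le2r$, and is $\cO(r^{J-n-1-\eta})$ by \eqref{IJF}. By the choice of $\lambda_0$,
\[
\|\tP W_1\|_{k,\lambda_0+2}^2\lesssim\int_1^\infty r^{2\delta-2\eta}\,\frac{dr}r<\infty.
\]
Proposition~\ref{apriori} gives $\|W_1\|_{k,\lambda_0}<\infty$ for all $k$. Take $W=(1-\chi_1)W_1$, which equals $I^Jv$ outside $\cC$.
\end{proof}

\subsection{Iteration}
Put $u^\flat=\Box^{-1}f+c\cB$. This function has rate $A$, and $\Box u^\flat=0$ for $\tau>0$. From $\Box\tu=f-N\tu$ we obtain
\begin{equation}\label{three}
u^\flat-\tu=c\,\Box^{-1}(N-Q_1)G+\pa_\tau^J\Box^{-1}NW+\Box^{-1}N(v-\pa_\tau^JW).
\end{equation}
We estimate the three terms in turn.

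By Proposition~\ref{normal},
\[
(N-Q_1)G=\Box(\Xi G)+(b-\Xi)\Box G+Q_2G,\qquad Q_2\in\cQ^{2\kappa'}.
\]
Both $\Xi G$ and $\Box^{-1}(b-\Xi)\Box G$ vanish for large $\tau$, the latter by \eqref{cone} and \eqref{G}. By Lemma~\ref{born}, the first term in \eqref{three} has rate $2m+2\kappa'$.

On $\cD_T\cap\operatorname{supp}W$ we have $r\ge T/16$. Proposition~\ref{outer} and \eqref{lambda0} give
\[
\|NW\|_{k,\lambda+2;\cD_T}\lesssim T^{\lambda-\lambda_0-\kappa'}.
\]
By Lemma~\ref{huygens}, the second term has rate $J+\frac12+\lambda_0+\kappa'=2m+\kappa'+\delta$.

For the third term, suppose that
\begin{equation}\label{induct}
\tu=\cO(\tau^{-a})\quad\text{in }\cC
\end{equation}
for some $a\le2m+\kappa'$. By \eqref{start}, this holds for $a=0$. In $\cC$ we have $v=\tu$, while $\pa_\tau^JW$ is supported in $r\sim\tau$ and is $\cO(\tau^{-2m-\delta})$ by \eqref{sob}. On $\cC\cap\cD_T$ we have $\tau\sim T$ and $r\le4T$. Therefore
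\begin{align*}
\|N(v-\pa_\tau^JW)\|_{k,\lambda+2;\cD_T}
&\lesssim T^{1/2-a}\Big(\int_1^{4T}r^{2\lambda-2\kappa'}\frac{dr}r\Big)^{1/2}+T^{1/2+\lambda-2m-\kappa'-\delta}\\
&\lesssim T^{1/2+\lambda-a-\delta},
\end{align*}
where we used $\delta<\kappa'$ and $\delta\le\lambda$. So the third term has rate $a+\delta$.

Thus \eqref{induct} implies that $\tu-u^\flat$ has rate $a+\delta$, and that $\tu$ has rate $\min(a+\delta,A)$. Since $\tP\tu=0$ in $\cC$, Lemma~\ref{interior} then gives \eqref{induct} with any exponent below $\min(a+\delta,A)$. Any exponent below $2m+\kappa'$ is reached in finitely many steps. We conclude that
\begin{equation}\label{rates}
\tu-u^\flat\text{ has every rate below }2m+\kappa'+\delta,\qquad\tu\text{ has rate }A.
\end{equation}

\subsection{The leading term}
By Lemma~\ref{free}, $|\pa^\alpha u^\flat|\lesssim t^{-A-|\alpha|}$ in $\cC$. Since $\tpsi-1\in S^{-\delta}$ and $\delta\le\lambda$,
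\[
(\tpsi-1)u^\flat=\cO\big(\tau^{-A-\delta}(\tau/r)^\lambda\big)\quad\text{in }\cC.
\]
Using $\tP\tpsi=0$ and $\Box u^\flat=0$, the product rule gives
\[
\tP(\tpsi u^\flat)=\cO\big(r^{-1-\delta}t^{-A-1}+r^{-\kappa'}t^{-A-2}\big)=\cO(\tau^{-A-\delta}r^{-2})\quad\text{in }\cC.
\]
Together with \eqref{rates}, these bounds allow us to apply Lemma~\ref{interior} to $\tu-\tpsi u^\flat$. We obtain
\begin{equation}\label{inner}
\tu=\tpsi\,(\Box^{-1}f+c\cB)+\cO(\tau^{-a_*})\quad\text{in }\cC.
\end{equation}
In particular, $\tu=\cO(\tau^{-A})$ in $\cC$.

On the given compact set, $\tpsi=\psi$, and $\tu=u$ for large $t$. There Lemma~\ref{free} gives $\Box^{-1}f=O(t^{-\gamma})$ and $\cB(t,x)=\cB(t,0)+O(t^{-A-1})$. By \eqref{Bzero}, $\cB(t,0)=\cT(t)+O(t^{-A-1})$. This proves (a).

\subsection{The global bound}
We first treat negative $\tau$. Let $n_k(T)=\|\tu\|_{k,\lambda;\{\tau\le-T\}}$, which is bounded in $T$ by \eqref{start}. For large $T$, \eqref{cone} shows that
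\[
\tu=\Box^{-1}\big(\chi(-4\tau/T)(f-N\tu)\big)\quad\text{on }\{\tau\le-T\}.
\]
This source is supported in $r\ge T/4$. Proposition~\ref{apriori} and \eqref{fnorm} give
\[
n_k(T)\lesssim T^{1/2+\lambda-A}+T^{-\kappa'}n_{k'}(T/4).
\]
After finitely many iterations, $n_k(T)\lesssim T^{1/2+\lambda-A}$. Combining this with \eqref{sob}, \eqref{start} and \eqref{rates}, we find
\begin{equation}\label{everywhere}
\tu=\cO(\ang\tau^{\lambda-A}r^{-\lambda})\quad\text{on }\R^{1+n}.
\end{equation}
On the support of $\tu$ outside $\cC$ we have $|\tau|\le r$. So \eqref{inner} and \eqref{everywhere} give $|\tu|\lesssim\ang\tau^{-A}$ for $r\le2\ang\tau$.

For $r\ge2$, \eqref{box} and \eqref{everywhere} yield
\[
2\pa_\tau\nabla_r(r^m\tu)=r^m(f+\Delta\tu-N\tu)=O(\ang\tau^{\lambda-A}r^{m-\lambda-2}).
\]
Integrate from $\tau=+\infty$ if $\tau\ge0$, and from $\tau=-\infty$ otherwise. Since $A-\lambda>1$,
\[
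\nabla_r(r^m\tu)=O(\ang\tau^{1+\lambda-A}r^{m-\lambda-2}).
\]
Since $m-\lambda-2<-1$, integrating outward from $r=2\ang\tau$ gives $r^m\tu=O(\ang\tau^{m-A})$ for $r\geq2\ang\tau$. Altogether,
\[
|\tu|\lesssim(\ang\tau+r)^{-m}\ang\tau^{-m-\kappa}.
\]
Define $\phi$ by $\tau\circ\Phi=t-\phi(x)$. Then $\phi-r\in S^{1-\kappa'}$, which is $o(r)$, and is bounded if $\kappa>1$. The last estimate and \eqref{ext} prove (b).

By the closed graph theorem on $S^{-\gamma}\times S^{-\gamma-1}$, the constants in (a) and (b) are controlled by finitely many seminorms of the data. The estimates then extend to data of sufficiently high finite regularity by cutting off and mollifying. \qed

\subsection{Proofs of the corollaries}

\begin{proof}[Proof of Corollary~\ref{sharp}]
Take $\hm=\varepsilon\operatorname{Re}(r^{-\kappa+i\theta})\,dt^2$, with $\theta\in\{0,1\}$ and $\varepsilon>0$ so small that \eqref{wled} holds. Then $\psi=1$, and $t^{n-1+\kappa}\cT(t)$ is a nonzero constant multiple of
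\[
\operatorname{Re}\big(\mathsf q(-\kappa+i\theta)(t/2)^{i\theta}\big).
\]
The zeros of $\mathsf q$ are real, and the negative ones are $-3,-5,\dots,-(n-2)$. Choose $\theta=0$ if $\mathsf q(-\kappa)\ne0$ and $\theta=1$ otherwise, and apply Theorem~\ref{main}(a).

For the last assertion, take $P=\Box$, $u_0=0$ and $u_1=\operatorname{Re}r^{-\gamma-1+i}$. By Kirchhoff's formula, $u(t,0)$ is a nonzero multiple of $(t^{-1}\pa_t)^{m-1}(t^{n-2}u_1(t))$, which is not $o(t^{-\gamma})$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{MWcor}]
For fixed $(t,x)$, regard $u(t,x)-c\,\cT(t)\psi(x)$ as a linear functional of the data. Choose $s_1<s$ still satisfying the inequality in \eqref{MWdata}. By the theorem of \cite{MW} and the uniform boundedness principle, the norm of the functional on $Y^{s_1}$ is $O(t^{-\kappa-2+\epsilon})$ for every $\epsilon>0$. For $s_2>s$ large, Sobolev embedding and Theorem~\ref{main} with $\gamma=\kappa+4$ bound its norm on $Y^{s_2}$ by $O(t^{-\kappa-5/2})$. Both bounds are locally uniform in $x$. Interpolate between them and take $\epsilon$ small.
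\end{proof}

\appendix

\section{The Born Approximation at the Origin}\label{app}

We prove \eqref{Bzero}. In this appendix, spatial derivatives are taken at fixed $t$.

The number $\cB(t,0)$ depends linearly on $(\hm,V)$, and is invariant under the action of $O(n)$ because $E$ and $G$ are radial. We may therefore average over $O(n)$ and assume that $V=\overline V$ and
\[
\hm=h_0\,dt^2+2h_1\,dt\,dr-h_2\,dr^2-h_3\,r^2d\omega^2,
\]
with radial coefficients. Then $h_*=h_0-h_2+(rh_3)'$. On radial functions in $r\geq2$, with $\Delta_r=\pa_r^2+\frac{2m}r\pa_r$,
\[
Q_1=-h_0\Box+(h_2-h_0)\Delta_r+\Big(\frac{h_2'-h_0'}2-mh_3'\Big)\pa_r+\Big(2h_1\pa_r+h_1'+\frac{2m}rh_1\Big)\pa_t+\overline V.
\]
Choose $k(r)$ and $l(r)$ with $2k'=h_2-h_0$ and $l'=h_1$, and set $y=h_3/2-k/r$. On radial functions,
\begin{align*}
[\Box,k\pa_r]&=-2k'\Delta_r-\big(k''-2m(k/r)'\big)\pa_r,\\
[\Box,l\pa_t]&=-\big(2l'\pa_r+(\Delta_rl)\big)\pa_t,\\
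[\Box,y]&=-2y'\pa_r-(\Delta_ry).
\end{align*}
Hence
\[
Q_1=V_*-h_0\Box+[\Box,\,my-k\pa_r-l\pa_t],\qquad V_*=\overline V+m\Delta_ry.
\]
Recall that $\Box G\in C_c^\infty$ and that $G$ vanishes for $\tau>0$. Thus only $V_*$ contributes to $\cB(t,0)$ for large $t$, and $\cB(t,0)=-(\varphi*\cT_*)(t)$, where
\[
\cT_*(t)=\int(E*_tE)(t,x)\,V_*(x)\,dx.
\]
By \eqref{E},
\begin{align*}
\cT_*(t)&=\frac{|\mathbb S^{n-1}|}2\sum_{i,j=0}^{m-1}e_ie_j\big(\tfrac12\pa_r\big)^{i+j}\big(r^{i+j+3-n}V_*\big)\Big|_{r=t/2}\\
&=t^{1-n}\big[\mathsf p_*(r\pa_r)(r^2V_*)\big]_{r=t/2}
\end{align*}
for a polynomial $\mathsf p_*$ depending only on $n$.

To identify $\mathsf p_*$, take $V_*=|x|^{s-2}$ with $s$ large, and integrate against $e^{-t}$. Put $\nu=m-\frac12$. Then
\[
\int E\,e^{-t}\,dt=(2\pi)^{-n/2}|x|^{-\nu}K_\nu(|x|).
\]
By \cite[6.576.4]{GR},
\[
2^{-s}\Gamma(s-2\nu)\,\mathsf p_*(s)=\frac{|\mathbb S^{n-1}|}{(2\pi)^n}\int_0^\infty K_\nu(r)^2r^{s-1}\,dr
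=\frac{|\mathbb S^{n-1}|}{(2\pi)^n}\,\frac{\sqrt\pi\,\Gamma(\frac s2)\Gamma(\frac s2+\nu)\Gamma(\frac s2-\nu)}{4\,\Gamma(\frac{s+1}2)}.
\]
The duplication formula gives
\[
\mathsf p_*=\frac{|\mathbb S^{n-1}|}{2(2\pi)^{n-1}}\,\mathsf p.
\]
Finally, we have $r^2\Delta_r=r\pa_r(r\pa_r+2m-1)$, $2(r\pa_r+1)y=h_*$, and $s(s+2m-1)\mathsf p(s)=(s+1)\mathsf q(s)$. Therefore
\[
\mathsf p(r\pa_r)(r^2V_*)=\mathsf p(r\pa_r)(r^2\overline V)+\frac m2\,\mathsf q(r\pa_r)h_*.
\]
Comparison with \eqref{tail} shows that $\cT_*=-\cT$, which proves \eqref{Bzero}. \qed

\end{document}
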